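\documentclass[11pt,leqno]{article}
\usepackage{amssymb,amsfonts}
\usepackage{amsmath,amsthm}
\usepackage{mathtools}
\usepackage{enumerate}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\mc}[1]{{\mathcal #1}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bC}{\mathbf{C}}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\sdeg}{sdeg}
\DeclareMathOperator{\ord}{ord}
\newcommand{\col}[2]{\begin{pmatrix}#1\\#2\end{pmatrix}}
\newcommand{\scol}[2]{\bigl(\begin{smallmatrix}#1\\#2\end{smallmatrix}\bigr)}
\newcommand{\ass}{\xleftrightarrow{\;H\;}}
\newcommand{\assk}[1]{\xleftrightarrow[#1]{\{A^\alpha_i,B^\alpha_i\}}}

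\begin{document}

\title{Singular degree and the association relation\\ via the Euclidean algorithm}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Carpentier, De Sole and Kac proved two theorems about a rational expression
$H=\sum_\alpha A^\alpha_1(B^\alpha_1)^{-1}\cdots A^\alpha_n(B^\alpha_n)^{-1}$
in matrix differential operators.
The first bounds the singular degree of $H$ from both sides.
The second says that all minimal expressions for $H$ define the same association relation.
We give a short, self-contained proof of both.
We write the expression as a single product $\bA\bB^{-1}\bC$, as in linear systems theory,
and apply the Euclidean algorithm twice.
Both theorems can be read off from the resulting normal form.
\end{abstract}

\section{Introduction}\label{sec:1}

Let $\mc K$ be a differential field of characteristic $0$ with derivation $\partial$.
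We write $\mc K[\partial]$ for the ring of differential operators over $\mc K$,
and $\mc K(\partial)$ for its skewfield of fractions.
An $\ell\times\ell$ matrix $H$ over $\mc K(\partial)$,
that is, a \emph{rational matrix pseudodifferential operator},
is a fraction $AB^{-1}$ of two matrices over $\mc K[\partial]$.
The least possible degree of the Dieudonn\'e determinant of the denominator
is the \emph{singular degree} $\sdeg(H)$.

In the theory of non-local Poisson structures \cite{DSK13}
one meets operators given by a \emph{rational expression}
\begin{equation}\label{eq:expr}
H=\sum_{\alpha=1}^N A^\alpha_1(B^\alpha_1)^{-1}\cdots A^\alpha_n(B^\alpha_n)^{-1}\,.
\end{equation}
Here $A^\alpha_i,B^\alpha_i$ are $\ell\times\ell$ matrices over $\mc K[\partial]$,
and each $B^\alpha_i$ is invertible over $\mc K(\partial)$.
We put $d=\sum_{i,\alpha}\deg(B^\alpha_i)$,
and the expression is called \emph{minimal} when $\sdeg(H)=d$.
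The formal equation $P=H\xi$, for $\xi,P\in\mc K^\ell$,
is given a meaning by introducing one auxiliary unknown for each denominator.
The solvability of the resulting linear system is the \emph{association relation}
of the expression (Definition \ref{def:ass}).

Carpentier, De Sole and Kac \cite{CDSK15} proved two main theorems in this setting.
The first one \cite[Thm.~4.4]{CDSK15} is the estimate
\begin{equation}\label{eq:bounds}
d-\dim\mc E-\dim\mc E^*\;\leq\;\sdeg(H)\;\leq\; d-\max\{\dim\mc E,\dim\mc E^*\}\,,
\end{equation}
where $\mc E$ and $\mc E^*$ are the solution spaces,
in the linear closure $\mc L$ of $\mc K$,
of the homogeneous systems attached to \eqref{eq:expr} and to its adjoint.
The second one \cite[Thm.~4.12]{CDSK15} states that the association relation
of a minimal expression depends only on $H$,
whichever field between $\mc K$ and $\mc L$ the unknowns are taken from,
and that it implies the association relation over $\mc L$ of every other expression for $H$.
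Their proof of the first theorem is an induction on $(n,N)$ involving four exact sequences.
The second takes another double induction, a theorem on strongly coprime operators,
and a descent from $\mc L$ to $\mc K$ by differential and ordinary Galois theory.
We know of no other proof of these theorems.

In the present paper both results are derived from one change of variables,
with no induction on the expression and no Galois descent
(Theorems \ref{thm:bounds} and \ref{thm:ass}).
Collecting the unknowns in a single vector $F$,
we write the association relation as $\bB F=\bC\xi$, $\bA F=P$,
where $H=\bA\bB^{-1}\bC$ and $\deg(\bB)=d$.
Two applications of the Euclidean algorithm (Lemma \ref{lem:basic})
turn this system into
\begin{equation}\label{eq:normal-intro}
Gu=0\,,\qquad Wu+\col{A}{B}Tz=\col{P}{\xi}\,,
\end{equation}
where $H=AB^{-1}$, the matrix $\scol{A}{B}$ has a left inverse over $\mc K[\partial]$, and
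$$
d-\sdeg(H)=\deg(G)+\deg(T)\,.
$$
Counting solutions of \eqref{eq:normal-intro} gives \eqref{eq:bounds}.
For a minimal expression $G$ and $T$ are invertible over $\mc K[\partial]$,
so that \eqref{eq:normal-intro} is just the association relation of the fraction $AB^{-1}$.
This holds over any differential field extension of $\mc K$, contained in $\mc L$ or not.

The method is borrowed from linear systems theory.
For constant coefficients, $(\bA,\bB,\bC)$ is a polynomial system matrix
in the sense of Rosenbrock \cite{Ros70},
the dimensions of $\mc E$ and $\mc E^*$ count its output and input decoupling zeros,
and our formula \eqref{eq:exact} corresponds to his count of the least order.
Coppel \cite{Cop74} extended Rosenbrock's theory to commutative principal ideal domains.
The B\'ezout argument of Lemma \ref{lem:bezout}
and the column reduction that opens the proof of Lemma \ref{lem:basic}
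are standard in the commutative case;
see \cite[Sec.~3]{DNZ24}, which follows \cite{Cop74}.
For systems with variable coefficients see \cite{INS84,MB09},
and for a module-theoretic treatment of decoupling zeros see \cite{BF97}.
Our contribution is to recognize the association relation as a system of this type,
and to obtain both theorems from the form \eqref{eq:normal-intro}.

No result of \cite{CDSK15} is used below.
We take for granted only the background needed to state the theorems:
the ring $\mc K[\partial]$ and its fractions, the Dieudonn\'e determinant, and the existence of $\mc L$.
Section \ref{sec:2} and Lemma \ref{lem:bezout} contain known facts
(cf.\ \cite{CDSK14}), which we reprove for completeness.

\section{Matrix differential operators and the Euclidean algorithm}\label{sec:2}

\subsection{Notation and the degree of a matrix}\label{sec:2.1}

By a \emph{differential} matrix we mean a matrix, possibly rectangular,
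with entries in $\mc K[\partial]$.
Such a matrix acts on column vectors over any differential field extension of $\mc K$.
Its \emph{adjoint} $M^*$ is obtained by transposing and applying to each entry
the anti-involution that fixes $\mc K$ and sends $\partial$ to $-\partial$.
Identity matrices of all sizes are denoted by $1$.

A square differential matrix is \emph{non-degenerate} if it is invertible over $\mc K(\partial)$,
and \emph{unimodular} if it is invertible over $\mc K[\partial]$.
The degree of the Dieudonn\'e determinant is a group homomorphism
$\deg\colon GL_m(\mc K(\partial))\to\mathbb Z$,
whose value on a triangular matrix is the sum of the orders of the diagonal entries
(see \cite{Die43} and \cite[Sec.~3]{CDSK14}).

\subsection{Reduction to triangular form}\label{sec:2.2}

\begin{lemma}\label{lem:euclid}
Let $p\leq q$.
\begin{enumerate}[(a)]
\item
For every $p\times q$ differential matrix $M$ there is a unimodular matrix $U$,
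which is a product of elementary matrices, such that $MU=(G\;\;0)$
with $G$ lower triangular of size $p\times p$.
\item
Every $q\times p$ differential matrix is a product $M_0T$ of differential matrices,
where $T$ is $p\times p$ and $SM_0=1$ for some differential matrix $S$.
\end{enumerate}
\end{lemma}
\begin{proof}
The elementary column operations are the exchange of two columns
and the addition to one column of a right multiple of another.
By division with remainder in $\mc K[\partial]$,
they bring the first row to the form $(g,0,\dots,0)$.
Repeating this with the first row and column left aside proves (a).

For (b), call the matrix $M$, apply (a) to $M^*$, and take adjoints.
This gives $VM=\scol{T}{0}$ with $V$ unimodular.
Let $M_0$ consist of the first $p$ columns of $V^{-1}$,
and $S$ of the first $p$ rows of $V$.
\end{proof}

\begin{proposition}\label{prop:deg}
\begin{enumerate}[(a)]
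\item
A non-degenerate differential matrix $M$ satisfies $\deg(M^*)=\deg(M)\geq0$.
It is unimodular if and only if $\deg(M)=0$.
\item
A block triangular differential matrix with square diagonal blocks
is non-degenerate if and only if these blocks are,
and then its degree is the sum of their degrees.
\end{enumerate}
\end{proposition}
\begin{proof}
An elementary matrix is an involution or is unipotent triangular, so it has degree $0$.
Let $G=MU$ be as in Lemma \ref{lem:euclid}(a), with diagonal entries $g_i\neq0$.
Then $G^*=U^*M^*$, and so $\deg(M)=\sum_i\ord(g_i)=\deg(M^*)$.
If this number is $0$, all $g_i$ lie in $\mc K$, hence $G$ and $M$ are unimodular.
Conversely, if $M$ is unimodular, the non-negative integers
$\deg(M)$ and $\deg(M^{-1})$ add up to $0$.

In (b) we may assume, after conjugation by a permutation matrix,
that the matrix is block lower triangular.
Applying Lemma \ref{lem:euclid}(a) to each diagonal block makes it triangular,
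and the claim follows.
\end{proof}

\subsection{Solutions in the linear closure}\label{sec:2.3}

Let $\mc C$ be the field of constants of $\mc K$, with algebraic closure $\bar{\mc C}$.
The \emph{linear closure} $\mc L$ of $\mc K$ is the successive Picard--Vessiot closure
of $\bar{\mc C}\otimes_{\mc C}\mc K$ (see \cite{Mag94} and \cite[Sec.~5]{CDSK14}).
We need only the following property of it:
the constants of $\mc L$ are $\bar{\mc C}$,
and a non-zero operator of order $k$ in $\mc L[\partial]$
has a $k$-dimensional kernel in $\mc L$.
Throughout, $\Ker$ denotes the kernel over $\mc L$,
and dimensions are taken over $\bar{\mc C}$.

\begin{proposition}\label{prop:ker}
A non-degenerate $m\times m$ differential matrix $M$ maps $\mc L^m$ onto itself,
and $\dim\Ker M=\deg(M)$.
\end{proposition}
\begin{proof}
Let $0\neq g\in\mc K[\partial]$ and $0\neq f\in\mc L$.
The kernel of $\partial\circ f^{-1}\circ g$ is larger than that of $g$,
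so some $y\in\mc L$ satisfies $g(y)=cf$ with $c$ a non-zero constant.
Thus $g$ is surjective, which settles the case $m=1$.
In general, replace $M$ by the triangular matrix $MU$ of Lemma \ref{lem:euclid}(a),
and solve for one coordinate at a time.
\end{proof}

\section{Singular degree of a product $\bA\bB^{-1}\bC$}\label{sec:3}

\subsection{Fractions satisfying a B\'ezout identity}\label{sec:3.1}

\begin{definition}\label{def:sdeg}
A \emph{fractional decomposition} of an $\ell\times\ell$ matrix $H$ over $\mc K(\partial)$
is an equality $H=AB^{-1}$ with $A,B$ differential and $B$ non-degenerate.
The minimum of $\deg(B)$ over all such decompositions is denoted by $\sdeg(H)$.
\end{definition}

\begin{lemma}\label{lem:bezout}
Let $H=AB^{-1}$ be a fractional decomposition such that $S\scol{A}{B}=1$
for some differential matrix $S$.
Then every fractional decomposition $H=\tilde A\tilde B^{-1}$
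has $\tilde A=AE$ and $\tilde B=BE$ for a differential matrix $E$.
In particular, $\sdeg(H)=\deg(B)$.
\end{lemma}
\begin{proof}
Put $E=B^{-1}\tilde B$. Then $\scol{A}{B}E=\scol{\tilde A}{\tilde B}$,
so $E=S\scol{\tilde A}{\tilde B}$ is differential.
Hence $\deg(\tilde B)=\deg(B)+\deg(E)\geq\deg(B)$.
\end{proof}

\subsection{The normal form lemma}\label{sec:3.2}

\begin{lemma}\label{lem:basic}
Let $H=\bA\bB^{-1}\bC$, where $\bA,\bB,\bC$ are differential matrices
of sizes $\ell\times m$, $m\times m$, $m\times\ell$, and $\bB$ is non-degenerate.
Then there are a unimodular matrix $U$ of size $m+\ell$,
a fractional decomposition $H=AB^{-1}$,
non-degenerate differential matrices $G$ and $T$ of sizes $m$ and $\ell$,
and differential matrices $W$ and $S$, such that
\begin{equation}\label{eq:basic}
(\bB\;\;{-\bC})\,U=(G\;\;0)\,,\qquad
\begin{pmatrix}\bA&0\\0&1\end{pmatrix}U=\left(W\;\;\col{A}{B}T\right),\qquad
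S\col{A}{B}=1\,,
\end{equation}
and
\begin{equation}\label{eq:defect}
\sdeg(H)=\deg(\bB)-\deg(G)-\deg(T)\,.
\end{equation}
\end{lemma}
\begin{proof}
Lemma \ref{lem:euclid}(a) provides $U$ and $G$ satisfying the first equation in \eqref{eq:basic}.
Split $U$ into blocks, with $D$ of size $\ell\times\ell$:
$$
U=\begin{pmatrix}Y&X\\Z&D\end{pmatrix},
\qquad\text{so that}\qquad
\begin{pmatrix}\bB&-\bC\\0&1\end{pmatrix}U=\begin{pmatrix}G&0\\Z&D\end{pmatrix}.
$$
By Proposition \ref{prop:deg}, $G$ and $D$ are non-degenerate and
\begin{equation}\label{eq:GD}
\deg(\bB)=\deg(G)+\deg(D)\,.
\end{equation}
The upper right block reads $\bB X=\bC D$, whence $H=(\bA X)D^{-1}$.

Now use Lemma \ref{lem:euclid}(b) to write $\scol{\bA X}{D}=\scol{A}{B}T$
with $S\scol{A}{B}=1$, and put $W=\scol{\bA Y}{Z}$.
This gives the rest of \eqref{eq:basic}.
Since $D=BT$, both $B$ and $T$ are non-degenerate, and $H=AB^{-1}$.
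By Lemma \ref{lem:bezout}, $\sdeg(H)=\deg(B)=\deg(D)-\deg(T)$,
and \eqref{eq:defect} follows from \eqref{eq:GD}.
\end{proof}

\section{The association relation}\label{sec:4}

\subsection{Definitions}\label{sec:4.1}

We fix a rational expression \eqref{eq:expr} for $H$,
and keep the notation $d=\sum_{i,\alpha}\deg(B^\alpha_i)$.
The following notions are those of \cite{DSK13,CDSK15}.

\begin{definition}\label{def:ass}
Let $\xi,P\in\mc K^\ell$.
\begin{enumerate}[(a)]
\item
We write $\xi\ass P$ if $\xi=\tilde BF$ and $P=\tilde AF$
for some fractional decomposition $H=\tilde A\tilde B^{-1}$ and some $F\in\mc K^\ell$.
\item
For a differential field extension $\mc K_1$ of $\mc K$,
we write $\xi\assk{\mc K_1}P$ if the system
\begin{equation}\label{eq:system}
B^\alpha_nF^\alpha_n=\xi\,,\qquad
B^\alpha_{i-1}F^\alpha_{i-1}=A^\alpha_iF^\alpha_i\,,\qquad
\sum_{\beta=1}^N A^\beta_1F^\beta_1=P\,,
\end{equation}
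where $2\leq i\leq n$ and $1\leq\alpha\leq N$,
has a solution with all $F^\alpha_i$ in $\mc K_1^\ell$.
\end{enumerate}
\end{definition}

Let $\mc E$ be the space of solutions over $\mc L$ of \eqref{eq:system} with $\xi=P=0$.
Let $\mc E^*$ be the same space for the adjoint expression
$$
H^*=\sum_\alpha 1\,({B^\alpha_n}^*)^{-1}{A^\alpha_n}^*\cdots({B^\alpha_1}^*)^{-1}{A^\alpha_1}^*\,1^{-1}\,.
$$
The unknowns attached to the final denominators $1$ must vanish.
Thus $\mc E^*$ is the space of solutions over $\mc L$ of
\begin{equation}\label{eq:adjoint}
{B^\alpha_1}^*F^\alpha_1=0\,,\qquad
{B^\alpha_i}^*F^\alpha_i={A^\alpha_i}^*F^\alpha_{i-1}\,,\qquad
\sum_{\beta=1}^N F^\beta_n=0\,,
\end{equation}
with the same range of indices.

\subsection{The association relation in normal form}\label{sec:4.2}

Let $m=\ell nN$, and arrange the unknowns $F^\alpha_i$ in a column $F$ of length $m$,
ordered first by $\alpha$ and then by $i$.
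Define differential matrices $\bA,\bB,\bC$ by the block formulas
\begin{equation}\label{eq:ABC}
\bA F=\sum_\alpha A^\alpha_1F^\alpha_1\,,\qquad
(\bB F)^\alpha_i=B^\alpha_iF^\alpha_i-A^\alpha_{i+1}F^\alpha_{i+1}\,,\qquad
(\bC\xi)^\alpha_i=\delta_{in}\,\xi\,,
\end{equation}
where the term with index $n+1$ is omitted.
Then \eqref{eq:system} and \eqref{eq:adjoint} become, respectively,
\begin{equation}\label{eq:compact}
\bB F=\bC\xi\,,\quad\bA F=P\,,
\qquad\text{and}\qquad
\bB^*F=0\,,\quad\bC^*F=0\,.
\end{equation}
The matrix $\bB$ is block upper triangular with diagonal blocks $B^\alpha_i$,
so it is non-degenerate of degree $d$.
By back substitution, the block of $\bB^{-1}\bC$ with index $(\alpha,1)$
is $(B^\alpha_1)^{-1}A^\alpha_2(B^\alpha_2)^{-1}\cdots A^\alpha_n(B^\alpha_n)^{-1}$.
Therefore $H=\bA\bB^{-1}\bC$.

From now on $U,G,T,A,B,W,S$ are the matrices given by Lemma \ref{lem:basic} for this triple.
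Equation \eqref{eq:defect} reads
\begin{equation}\label{eq:defect2}
d-\sdeg(H)=\deg(G)+\deg(T)\,.
\end{equation}
Since $U$ is unimodular, the substitution $\scol{F}{\xi}=U\scol{u}{z}$
is invertible over every differential field extension $\mc K_1$ of $\mc K$.
By \eqref{eq:basic}, for given $\xi$ and $P$ it puts the solutions $F\in\mc K_1^m$
of \eqref{eq:system} in bijection with the solutions $(u,z)\in\mc K_1^m\times\mc K_1^\ell$ of
\begin{equation}\label{eq:normal}
Gu=0\,,\qquad Wu+\col{A}{B}Tz=\col{P}{\xi}\,.
\end{equation}

\subsection{The bounds on the singular degree}\label{sec:4.3}

\begin{theorem}\label{thm:bounds}
For every rational expression \eqref{eq:expr},
$$
d-\dim\mc E-\dim\mc E^*\;\leq\;\sdeg(H)\;\leq\; d-\max\{\dim\mc E,\dim\mc E^*\}\,.
$$
\end{theorem}
\begin{proof}
The adjoint of the first equation in \eqref{eq:basic} is
$U^*\scol{\bB^*}{-\bC^*}=\scol{G^*}{0}$.
As $U^*$ is unimodular, \eqref{eq:compact} gives $\mc E^*=\Ker G^*$.
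By Propositions \ref{prop:deg} and \ref{prop:ker},
$$
\dim\mc E^*=\deg(G)=\dim\Ker G\,.
$$
Identify $\mc E$ with the space of solutions of \eqref{eq:normal} over $\mc L$ for $\xi=P=0$,
and let $r$ be the rank of the linear map $\mc E\to\Ker G$, $(u,z)\mapsto u$.
Its kernel is $\{0\}\times\Ker T$, because $\scol{A}{B}$ has a left inverse.
Hence $\dim\mc E=\deg(T)+r$, and \eqref{eq:defect2} becomes
\begin{equation}\label{eq:exact}
\sdeg(H)=d-\dim\mc E-\dim\mc E^*+r\,.
\end{equation}
Being the rank of a map between spaces of dimensions $\dim\mc E$ and $\dim\mc E^*$,
the number $r$ lies between $0$ and $\min\{\dim\mc E,\dim\mc E^*\}$.
These are the two inequalities.
\end{proof}

\begin{corollary}\label{cor:min}
One always has $\sdeg(H)\leq d$,
and the expression \eqref{eq:expr} is minimal exactly when $\mc E=\mc E^*=0$.
\qed
\end{corollary}

\begin{remark}
Either bound can be attained when the two differ.
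Take $\ell=1$ and the expressions $\partial^{-1}-\partial^{-1}$
and $\partial\,\partial^{-1}\,\partial\,1^{-1}$.
Both have $\sdeg(H)=0$ and $\dim\mc E=\dim\mc E^*=1$.
The first has $d=2$ and $r=0$, while the second has $d=1$ and $r=1$.
\end{remark}

\subsection{Independence of the minimal expression}\label{sec:4.4}

\begin{theorem}\label{thm:ass}
Let $\xi,P\in\mc K^\ell$.
\begin{enumerate}[(a)]
\item
If the expression \eqref{eq:expr} is minimal,
then for every differential field extension $\mc K_1$ of $\mc K$,
$$
\xi\assk{\mc K_1}P\quad\text{ if and only if }\quad\xi\ass P\,.
$$
In particular, the relation on the left depends neither on the minimal expression for $H$
nor on $\mc K_1$.
\item
For an arbitrary expression \eqref{eq:expr}, $\xi\ass P$ implies $\xi\assk{\mc L}P$.
\end{enumerate}
\end{theorem}
\begin{proof}
By Lemma \ref{lem:bezout}, $\xi\ass P$ holds if and only if the equation
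\begin{equation}\label{eq:w}
\col{A}{B}w=\col{P}{\xi}
\end{equation}
has a solution $w\in\mc K^\ell$:
if $\tilde A=AE$, $\tilde B=BE$ and $F$ are as in Definition \ref{def:ass}(a),
take $w=EF$; the converse is trivial.

If the expression is minimal, then by \eqref{eq:defect2} and Proposition \ref{prop:deg}(a)
both $G$ and $T$ are unimodular.
So \eqref{eq:normal} says that $u=0$ and that $w=Tz$ solves \eqref{eq:w}.
Thus $\xi\assk{\mc K_1}P$ if and only if \eqref{eq:w} has a solution in $\mc K_1^\ell$.
Any such solution equals $S\scol{P}{\xi}$, and hence lies in $\mc K^\ell$.
This proves (a).

For (b), let $w$ solve \eqref{eq:w}.
By Proposition \ref{prop:ker} there is $z\in\mc L^\ell$ with $Tz=w$,
and then $(0,z)$ solves \eqref{eq:normal}.
\end{proof}

\begin{remark}
The proof of (a) makes no use of $\mc L$, and it is constructive.
For a minimal expression, the solution of \eqref{eq:system}, when it exists,
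is $F=XT^{-1}S\scol{P}{\xi}$, where $X$ is the upper right block of $U$.
The matrix $XT^{-1}S$ is differential and is computed by the Euclidean algorithm.
\end{remark}

\begin{remark}
The theorem on strongly coprime operators \cite[Thm.~2.11]{CDSK15}
also follows from the same substitution.
It states that, if the right least common multiple $M=B^1C^1=\dots=B^NC^N$
of non-degenerate matrices $B^\alpha$ has degree $d=\sum_\alpha\deg(B^\alpha)$,
then every solution over $\mc K$ of $B^1F^1=\dots=B^NF^N$
has the form $F^\alpha=C^\alpha v$ with $v\in\mc K^\ell$.
To see this, take $n=1$ and $B^\alpha_1=B^\alpha$ in \eqref{eq:ABC}, with any numerators,
and let $X,D$ be as in the proof of Lemma \ref{lem:basic}.
The equation $\bB X=\bC D$ says that $D=B^\alpha X^\alpha$ for all $\alpha$,
where the $X^\alpha$ are the blocks of $X$.
Hence $D=ME$ and $X^\alpha=C^\alpha E$ for some differential matrix $E$.
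By \eqref{eq:GD}, $d=\deg(G)+d+\deg(E)$, so $G$ is unimodular.
Every solution of $\bB F=\bC\xi$ therefore has $u=0$,
that is, $F^\alpha=X^\alpha z=C^\alpha(Ez)$.
\end{remark}

\end{document}
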